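# Memory never slows growth: Bertoin's inequality from the AM–GM inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bertoin proved that a multitype branching population in which each individual reproduces like a randomly chosen ancestor grows, on average, at least as fast as the population without memory. His proof uses a biased Markov chain, an asymptotic coupling and the ergodic theorem. We prove the theorem by applying the arithmetic–geometric mean inequality once, to an explicit test function. The proof needs none of the original irreducibility, aperiodicity or moment assumptions. Under those assumptions, the same function also identifies the cases of equality.

## 1. The theorem

Let $S$ be a finite nonempty set of types, and let $m=(m(s,t))_{s,t\in S}$ be a nonnegative matrix with spectral radius $r$. Let $\tau$ be a probability distribution on $\mathbb N=\{0,1,2,\dots\}$.

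A *memory* is a sequence $\mathbf s=(s_0,s_1,\dots)\in S^{\mathbb N}$, listing the types of an individual and of its ancestors. A child of type $t$ has memory $t\mathbf s=(t,s_0,s_1,\dots)$. The mean reproduction operator of the model with memory [1] is

$$
Mf(\mathbf s)=\sum_{j\ge0}\tau(j)\sum_{t\in S}m(s_j,t)\,f(t\mathbf s). \tag{1}
$$

It acts on bounded measurable functions on $S^{\mathbb N}$, with the supremum norm, and it preserves pointwise inequalities. The number $M^k\mathbf 1(\mathbf s)$ is the expected size of generation $k$, starting from one individual with memory $\mathbf s$. As in [1], the spectral radius of $M$ is given by Gelfand's formula:

$$
r(M)=\lim_{k\to\infty}\|M^k\|^{1/k},\qquad \|M^k\|=\sup_{\mathbf s}M^k\mathbf 1(\mathbf s).
$$

When $\tau$ has finite support, [1] discards the coordinates that are never read. This does not change $\|M^k\|$.

**Theorem.** *For every nonnegative matrix $m$ and every probability distribution $\tau$, we have $\|M^k\|\ge r^k$ for all $k\ge1$. In particular, $r(M)\ge r$.*

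### Previous results

Bertoin [1, Theorem 1.1] proved $r(M)\ge r$ under the assumptions

$$
m\text{ is irreducible and aperiodic},\qquad \tau(0)>0,\qquad \mu:=\sum_j j\,\tau(j)<\infty. \tag{B}
$$

He expresses $M^k$ by a many-to-one formula involving a biased Markov chain on memories. He then proves by asymptotic coupling that this chain has a unique invariant law, computes the marginals of that law, and applies Birkhoff's theorem, Jensen's inequality and Fatou's lemma. I know of no other proof in the literature.

Bertoin also shows that $r(M)\le\kappa r$, where $\kappa$ is the ratio of the largest to the smallest entry of the right Perron vector of $m$. He notes that $r(M)=r$ when $m$ has constant row sums, and gives a numerical example with $r(M)>r$.

Related convexity arguments give lower bounds for numbers of labelled trees in terms of a Perron eigenvalue; see Csikvári and Lin [2] and Petersen and Salama [3]. We do not use those results.

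### What is new

The new ingredient is the function $H$ in (2) below, which satisfies $MH\ge rH$. It replaces the whole probabilistic argument: there is no auxiliary chain, invariant law or many-to-one formula. Even the Perron–Frobenius theorem is not needed. The resulting bound holds in every generation and without (B).

Section 2 is the complete proof. Section 3 gives further consequences and is not needed for the Theorem.

## 2. Proof of the Theorem

Take a complex eigenvector $w$ of $m$ whose eigenvalue has modulus $r$, scaled so that $\max_s|w(s)|=1$, and put $h=|w|$. The triangle inequality gives $mh\ge rh$. With the convention $0^0=1$, define

$$
H(\mathbf s)=\prod_{j\ge0}h(s_j)^{a_j},\qquad\text{where}\quad a_j=\sum_{i\ge j}\tau(i). \tag{2}
$$

All factors lie in $[0,1]$, so the partial products decrease to a measurable function with $0\le H\le1$. Moreover $H(s,s,\dots)=1$ for any type $s$ with $h(s)=1$.

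Since $a_0=1$, we have $H(t\mathbf s)=h(t)\prod_j h(s_j)^{a_{j+1}}$. Now use $mh\ge rh$, then the AM–GM inequality with weights $\tau(j)$, and finally $\tau(j)+a_{j+1}=a_j$:

$$
\begin{aligned}
MH(\mathbf s)
&\ge r\Big(\sum_j\tau(j)\,h(s_j)\Big)\prod_j h(s_j)^{a_{j+1}}\\
&\ge r\prod_j h(s_j)^{\tau(j)}\prod_j h(s_j)^{a_{j+1}}
\;=\;rH(\mathbf s).
\end{aligned} \tag{3}
$$

Therefore $M^k\mathbf 1\ge M^kH\ge r^kH$. Since $\max H=1$, this gives $\|M^k\|\ge r^k$. ∎

The AM–GM inequality with countably many weights follows from the finite one. For $x_j\in[0,1]$, put the leftover weight $a_n$ on the value $1$ to get $\sum_{j<n}\tau(j)x_j+a_n\ge\prod_{j<n}x_j^{\tau(j)}$, and let $n\to\infty$.

**Why this function.** An ancestor now at position $j$ of the memory occupies positions $j,j+1,j+2,\dots$ in successive generations. So $a_j$ is the expected number of times its type will still be activated along a line of descent, and $H$ assigns it a factor $h(s_j)$ for each expected activation. Tail weights of this kind are familiar from renewal theory. Bounding a spectral radius by a test function is the classical Collatz–Wielandt idea.

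## 3. Further consequences

In this section we assume (B) and use two standard results.

- **Perron–Frobenius** [4, Chapter 1]. If $m$ is irreducible and aperiodic, then some power $m^n$ has all entries positive, $r>0$, and there is a positive vector $h$ with $mh=rh$. Every positive eigenvector of $m$ is a multiple of $h$.
- **Hoeffding's lemma** [5]. If a random variable $\xi$ takes values in an interval of length $L$, then $\mathbb E\,e^{\xi-\mathbb E\xi}\le e^{L^2/8}$.

In (2), take $h$ to be the Perron vector with $\max h=1$, so that $\kappa=1/\min h$.

**Proposition.** *Assume (B).*

1. *For every initial memory $\mathbf s$ and every $k\ge0$, we have $M^k\mathbf 1(\mathbf s)\ge\kappa^{-(1+\mu)}r^k$.*
2. *We have $r(M)\le r\min\{\kappa,\ e^{(\log\kappa)^2/8}\}$.*
3. *We have $r(M)=r$ if and only if $\tau(0)=1$ or $m$ has constant row sums.*

*Proof.* Since $\sum_j a_j=1+\mu$, we have $c\le H\le1$ with $c=\kappa^{-(1+\mu)}>0$. Part 1 follows from $M^k\mathbf 1\ge r^kH$.

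The first inequality in (3) is now an equality, so

$$
MH=r\,R\,H,\qquad\text{where}\quad R(\mathbf s)=\frac{\sum_j\tau(j)h(s_j)}{\prod_j h(s_j)^{\tau(j)}}\ge1. \tag{4}
$$

Hence $c\,M^k\mathbf 1\le M^kH\le(r\sup R)^k$, which gives

$$
r(M)\le r\sup R. \tag{5}
$$

We have $R\le\kappa$ because $1/\kappa\le h\le1$. Also $R(\mathbf s)=\mathbb E\,e^{\xi-\mathbb E\xi}$, where $\xi=\log h(s_T)\in[-\log\kappa,0]$ and $T$ has law $\tau$. Hoeffding's lemma completes part 2.

For part 3, note that $m$ has constant row sums exactly when $h$ is constant. If $h$ is constant or $\tau(0)=1$, then $R\equiv1$, and (5) and the Theorem give $r(M)=r$.

Conversely, suppose that $h$ is not constant and that $\tau(\ell)>0$ for some $\ell\ge1$. Fix $n\ge1$ such that all entries of $m^n$ are positive. There are types $u,v$ with $m^\ell(u,v)>0$ and $h(u)\ne h(v)$. Indeed, otherwise $h$ would be constant along paths in the graph of $m^\ell$, and hence constant, since all entries of $(m^\ell)^n$ are positive.

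Let $E=\{\mathbf s:s_0=v,\ s_\ell=u\}$, which is compact in the product topology. Since $\tau(0),\tau(\ell)>0$, the AM–GM inequality is strict on $E$, so $R>1$ there. The function $R$ is continuous, because the series $\sum_j\tau(j)h(s_j)$ and $\sum_j\tau(j)\log h(s_j)$ converge uniformly. By (4) and $H\ge c$, there is therefore $\delta>0$ such that

$$
MH\ge rH+\delta\,\mathbf 1_E .
$$

Put $N=n+\ell$. Keeping only the term $j=0$ of (1) at each of $N$ steps gives

$$
M^N\mathbf 1_E(\mathbf s)\ge\tau(0)^N\,m^n(s_0,u)\,m^\ell(u,v)\ge\varepsilon
$$

for some $\varepsilon>0$ independent of $\mathbf s$. Since $M^NH\ge r^NH$ and $H\le1$, we obtain

$$
M^{N+1}H\ge r\,M^NH+\delta\varepsilon\ge(r^{N+1}+\delta\varepsilon)\,H.
$$

Iterating as in Section 2 yields $r(M)^{N+1}\ge r^{N+1}+\delta\varepsilon$, so $r(M)>r$. ∎

**Example.** For the matrix $m=\begin{pmatrix}1&1\\1&2\end{pmatrix}$ of [1, Example 1.2], we have $r=(3+\sqrt5)/2\approx2.618$ and $\kappa=(1+\sqrt5)/2$. The Proposition gives $r<r(M)<2.70$ for every $\tau$ with finite mean and $0<\tau(0)<1$. The earlier upper bound is $\kappa r\approx4.24$.
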